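\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Estimates for the density of surface states]
{A short proof of the Kirsch--Raikov estimates for the integrated density
of surface states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\omega=H_\perp\otimes I+I\otimes H_\parallel+V_\omega$, where
$H_\perp$ is the Schr\"odinger operator in $\R^d$ with a constant, possibly
zero, magnetic field, and $V_\omega$ is a bounded non-negative random surface
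potential. Kirsch and Raikov estimated the integrated density of surface
states of $H_\omega$, at the bottom of the spectrum and at internal band
edges, by the integrated densities of states of operators
$H_\perp+cW_\omega$. Here $W_\omega$ is the expectation of $V_\omega$ in an
eigenstate of $H_\parallel$.

We obtain these estimates, with the same constants, from one comparison
inequality whose direction is decided by the sign of $1-c$. Spectral gaps
are used only after the thermodynamic limit, so that no finite-volume
eigenvalues have to be located.
\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) of a random Schr\"odinger operator
counts the states per unit volume below a given energy; see \cite{PF,KMe}
for general accounts. At a distance $\lambda$ above the bottom of the
spectrum it is typically of size $\exp(-\lambda^{-\gamma})$, on a double
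logarithmic scale. This is called a \emph{Lifshits tail}. For non-negative
alloy-type potentials in $\R^d$ one has $\gamma=d/2$ if the single-site
potential is of short range, and $\gamma=d/(\varkappa-d)$ if it decays like
$|x|^{-\varkappa}$ with $d<\varkappa<d+2$ \cite{KM83,KS}. In the plane with a
constant magnetic field, the second formula persists for all $\varkappa>2$,
and exponential decay leads to tails on a different scale \cite{KlR,Kl}.

A \emph{surface potential} $V_\omega(x,y)$, $x\in\R^d$, $y\in\R^\ell$, is
ergodic in $x$ only. Consider
\[
 H_\omega=H_\perp\otimes I+I\otimes H_\parallel+V_\omega ,
\]
where $H_\perp$ acts in $x$ and $H_\parallel$ acts in $y$. Below the
essential spectrum of $H_\parallel$, the natural quantity is the number of
states per unit volume of $\R^d$. This is the \emph{integrated density of
surface states} (IDSS) $\nu_V$, which goes back to \cite{EKSS}. Its Lifshits
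tails were studied in \cite{KiKl} on the lattice, and in \cite{KW} in the
continuum without magnetic field.

Kirsch and Raikov \cite{KR} reduced the study of $\nu_V$ near an eigenvalue
$E_j$ of $H_\parallel$, with normalized eigenfunction $\psi_j$, to a problem
in $\R^d$. Let $W_j(x)=\langle V_\omega(x,\cdot)\psi_j,\psi_j\rangle$, and
let $\cN_W$ be the IDS of $H_\perp+W$. Their main results
\cite[Theorems 4.4 and 4.5]{KR} say that, under gap conditions and for
explicit ranges of $\lambda$ and $\delta_\pm$,
\begin{equation}\label{intro}
 \cN_{(1+\delta_-)W_j}(\lambda)\le\nu_V(E_j+\lambda)-\nu_V(E_j)
 \le\cN_{(1-\delta_+)W_j}(\lambda),
\end{equation}
with $\delta_-=0$ when $j=1$. The cases $j=1$ and $j\ge2$ are proved
separately. For $j\ge2$, the finite-volume counting function is estimated
from both sides at each of two energies. The contributions of the other
modes are then cancelled by means of a spectral gap in finite volume, and of
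a lemma on the lowest Dirichlet eigenvalue which relies on \cite{Er}.

Our purpose is to give a shorter proof of \eqref{intro}. We compare
$H_\omega$ with a family of decoupled operators, depending on a parameter
$c$, which lie below $H_\omega$ for $c<1$ and above it for $c>1$. Their IDSS
is known exactly. This gives an inequality for $\nu_V$ that assumes no gap
(Proposition~\ref{comparison}), and \eqref{intro} follows by substituting
$c=1\pm\delta_\mp$. We need neither the lemma just mentioned, nor the
explicit IDS of the Landau Hamiltonian, nor a separate calculation of
$\nu_V(E_j)$. The finite-volume gap is not needed either. Edge states in fact
destroy that gap (see Remark (ii) in Section~\ref{estimates}), so the present
argument also repairs a step in the arXiv version of \cite{KR}.

The projection onto $\psi_j$ and the Cauchy--Schwarz estimate of the
off-diagonal part of $V_\omega$ are taken from \cite{KR}. Our identity
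\eqref{square} is that estimate, written so as to cover both directions at
once. The same splitting is used for twisted waveguides, at the bottom of
the spectrum, in \cite{KKR}. What is new here is the gap-free comparison
and the deduction of the band-edge estimates from it. Apart from the min-max
principle, the proof uses two standard results, both also used in \cite{KR}:
the thermodynamic limit for the ordinary IDS, and the superadditive ergodic
theorem. No result of \cite{KR} is assumed.

Section~\ref{setting} fixes the model, and Section~\ref{existence} constructs
the IDSS. The estimates are proved in Section~\ref{estimates}. In
Section~\ref{applications} we recover the surface Lifshits tails of
\cite{KR}.

\section{Setting of the problem}\label{setting}

We work in the generality of \cite{KR}. Let $B$ be a real antisymmetric
$d\times d$ matrix, $d\ge1$. Put $A(x)=-\frac12Bx$ and $\beta=\Tr(iB)_+$.
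The operator
\[
 H_\perp=(i\nabla+A)^2-\beta
\]
is self-adjoint in $L^2(\R^d)$, and $\inf\sigma(H_\perp)=0$. If $B$ is
invertible, $\sigma(H_\perp)$ consists of the Landau levels
$0=\Lambda_0<\Lambda_1<\cdots$. Otherwise $\sigma(H_\perp)=[0,\infty)$.

Let $H_\parallel$ be self-adjoint in a separable Hilbert space
$\mathcal H_\parallel$, with
\[
 -\infty<\inf\sigma(H_\parallel)<\E:=\inf\sigma_{\rm ess}(H_\parallel)
 \le\infty .
\]
Its eigenvalues below $\E$, repeated according to multiplicity, are
$E_1\le E_2\le\cdots$, with orthonormal eigenvectors $\psi_1,\psi_2,\dots$.
The indices $j,k$ always run over these eigenvalues. If there are only $r$ of
them, the symbol $E_{r+1}$ means $\E$. Set
$H_0=H_\perp\otimes I+I\otimes H_\parallel$ in
$L^2(\R^d;\mathcal H_\parallel)$.

Let $\mathbb G$ be $\R$ or $\Z$, and let $(T_\xi)_{\xi\in\mathbb G^d}$ be an
ergodic measure-preserving action on a probability space
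$(\Omega,\mathcal A,\mathbb P)$. A family $V_\omega(x)$ of bounded operators
in $\mathcal H_\parallel$ is called \emph{admissible} if:
\begin{itemize}
\item[(a)] $(\omega,x)\mapsto V_\omega(x)$ is weakly measurable;
\item[(b)] $0\le V_\omega(x)\le M$ for almost all $(\omega,x)$, with a
constant $M<\infty$;
\item[(c)] $V_{T_\xi\omega}(x)=V_\omega(x-\xi)$ for $\xi\in\mathbb G^d$.
\end{itemize}
These are hypotheses $\mathbf H_1$--$\mathbf H_4$ of \cite{KR}. Replacing
$V_\omega(x)$ by $0$ where (b) fails preserves (a) and (c), so we assume
that (b) holds everywhere. We set $H_\omega=H_0+V_\omega$. By the
\emph{scalar case} we mean $\mathcal H_\parallel=\C$, $H_\parallel=0$,
$\E=\infty$.

In the main examples, $H_\parallel$ is a Schr\"odinger operator in
$L^2(\R^\ell)$, and $V_\omega$ is multiplication by
\begin{equation}\label{alloy}
 V_\omega(x,y)=\sum_{\xi\in\Z^d}\lambda_\xi(\omega)\,v(x-\xi,y).
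\end{equation}
Here $v$ is measurable, $0\le v(x,y)\le C(1+|x|)^{-d-\epsilon}$ for some
$\epsilon>0$, and the $\lambda_\xi$ are bounded non-negative i.i.d.\ random
variables.

\section{Existence of the integrated density of surface states}
\label{existence}

For a lower bounded self-adjoint operator $S$, put
$N(S;E)=\Tr\one_{(-\infty,E)}(S)$. By the min-max principle, this is the
supremum of the dimensions of the subspaces on which the form of $S-E$ is
negative definite. In particular it is non-increasing in $S$.

For a bounded open box $\cO\subset\R^d$, let $H^D_{\perp,\cO}$ be the
Dirichlet realization of $H_\perp$, with form domain ${\rm H}^1_0(\cO)$. It
is non-negative and has discrete spectrum. Put
\[
 H^D_{0,\cO}=H^D_{\perp,\cO}\otimes I+I\otimes H_\parallel,\qquad
 H^D_{\omega,\cO}=H^D_{0,\cO}+V_\omega .
\]
For the cube $\cO=C_L:=(-L/2,L/2)^d$ we write $L$ in place of $\cO$. Since
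$H^D_{\perp,L}\ge0$, separation of variables gives
\begin{equation}\label{free}
 N(H^D_{0,L};E)=\sum_k N(H^D_{\perp,L};E-E_k),\qquad E<\E .
\end{equation}
Only the finitely many $k$ with $E_k<E$ contribute.

For a scalar admissible $W$, the IDS of $H_\perp+W_\omega$ is
\[
 \cN_W(E)=\mathbb E\,\Tr\bigl(\one_{C_1}\,
 \one_{(-\infty,E)}(H_\perp+W_\omega)\,\one_{C_1}\bigr).
\]
The definition shows that $\cN_W$ is non-decreasing and left-continuous, and
that it vanishes on $(-\infty,0]$. It also shows that $\cN_0$ is constant on
every open interval disjoint from $\sigma(H_\perp)$. We quote the following
result; for $d=1$ see \cite{PF}.

\begin{theorem}[{\cite{DIM}, \cite[Theorem 3.1]{HLMW}}]\label{scalar}
If $W$ is scalar and admissible, then $\cN_W$ is finite, and almost surely
$L^{-d}N(H^D_{\perp,L}+W_\omega;E)\to\cN_W(E)$ as $L\to\infty$, at every
continuity point $E$ of $\cN_W$.
\end{theorem}

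The next theorem corresponds to \cite[Theorem 3.2]{KR}, and is proved by the
superadditivity method of \cite{KM82,KW}. We state it for every energy, which
saves us from discussing continuity points later.

\begin{theorem}\label{exists}
For admissible $V$ there is a non-decreasing left-continuous function
$\nu_V:(-\infty,\E)\to[0,\infty)$ such that, for each $E<\E$, almost surely
\begin{equation}\label{limit}
 \lim_{L\to\infty}L^{-d}N(H^D_{\omega,L};E)=\nu_V(E).
\end{equation}
In the scalar case, $\nu_W=\cN_W$ everywhere.
\end{theorem}

\begin{proof}
Fix $E<\E$ and put $F_\omega(\cO)=N(H^D_{\omega,\cO};E)$. This is measurable
in $\omega$, since the test subspaces can be drawn from a fixed countable
family. Extension by zero shows that $F$ is superadditive:
$F(\cO)\ge\sum_iF(\cO_i)$ for disjoint boxes $\cO_i\subset\cO$. The magnetic
translations $f\mapsto e^{iA(\xi)\cdot x}f(x-\xi)$ show that $F$ is
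covariant: $F_{T_\xi\omega}(\cO)=F_\omega(\cO-\xi)$. Moreover, $V\ge0$,
\eqref{free} and Theorem~\ref{scalar} with $W=0$ give $F_\omega(C_L)\le CL^d$
for $L\ge1$, with a non-random $C$.

Define
\begin{equation}\label{sup}
 \nu_V(E)=\sup_{\cO}\,|\cO|^{-1}\,\mathbb E F(\cO),
\end{equation}
where $\cO$ runs over the boxes with vertices in $\Z^d$. Integer translates
of any such box tile $C_L$ for infinitely many even $L$. Hence
\[
 \nu_V(E)=\limsup_{L\to\infty,\ L\text{ even}}L^{-d}\,\mathbb EF(C_L)\le C .
\]

The Akcoglu--Krengel theorem (\cite{AK}; see also \cite{KM82}) states that if
$F$ is covariant and superadditive and the supremum \eqref{sup} is finite,
then $L^{-d}F(C_L)$ converges almost surely along even $L$. As $F(C_L)$ is
monotone in $L$, the convergence holds along real $L$. The inclusions
$C_{L-2|\xi|}\subset C_L-\xi\subset C_{L+2|\xi|}$ make the limit invariant
under every $T_\xi$, so it is almost surely constant. By bounded convergence
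it equals $\nu_V(E)$.

Finally, \eqref{sup} is a supremum of non-decreasing left-continuous
functions of $E$, so it has both properties. In the scalar case, the
left-continuous functions $\nu_W$ and $\cN_W$ agree off a countable set by
Theorem~\ref{scalar}. Hence they agree everywhere.
\end{proof}

\noindent\emph{Remark}: Apply \eqref{limit} to rational $E$ and use
monotonicity. Then one set of full probability serves for all continuity
points of $\nu_V$. Thus $\nu_V$ is the IDSS as defined in \cite{KR}.

\section{Estimates of the IDSS}\label{estimates}

From now on $V$ is admissible. Fix $j$ and put
\[
 W_{j,\omega}(x)=\langle V_\omega(x)\psi_j,\psi_j\rangle,\qquad
 \cR_j(t)=\sum_{k\ne j}\cN_0(t-E_k),\quad t<\E .
\]
The potential $W_j$ is scalar and admissible. The function $\cR_j$ is the
contribution of the other modes to the unperturbed IDSS.

\begin{proposition}\label{comparison}
Let $c>0$, $c\ne1$, and suppose that both $E$ and
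\[
 t:=E+\frac{cM}{1-c}
\]
are smaller than $\E$. Then
\begin{equation}\label{master}
 \nu_V(E)\le\cN_{cW_j}(E-E_j)+\cR_j(t)
\end{equation}
if $c<1$, and the reverse inequality holds if $c>1$.
\end{proposition}

\begin{proof}
Let $P=\langle\,\cdot\,,\psi_j\rangle\psi_j$ and $Q=I-P$. At each
$(\omega,x)$ we have
\begin{equation}\label{square}
 (1-c)(V-cPVP)+c\,QVQ=(I-cP)V(I-cP)\ge0 ;
\end{equation}
both sides of the equality are $(1-c)^2PVP+(1-c)(PVQ+QVP)+QVQ$. Since
$PVP=W_jP$ and $c\,QVQ\le cMQ=(1-c)(t-E)Q$, it follows that
\[
 (1-c)\bigl(V-cW_jP+(t-E)Q\bigr)\ge0 .
\]
The projection $P$ commutes with $H^D_{0,L}$. Identifying $\Ran P$ with
$L^2(C_L)$, we therefore have, for $c<1$,
\[
 H^D_{\omega,L}-E\ \ge\
 \bigl(H^D_{\perp,L}+cW_{j,\omega}+E_j-E\bigr)\oplus
 \bigl(H^D_{0,L}-t\bigr)\big|_{\Ran Q},
\]
and the reverse inequality for $c>1$. As in \eqref{free}, the number of
negative eigenvalues of the right-hand side is
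\[
 N(H^D_{\perp,L}+cW_{j,\omega};E-E_j)+\sum_{k\ne j}N(H^D_{\perp,L};t-E_k).
\]
Apply the min-max principle, divide by $L^d$, and use Theorem~\ref{exists}.
\end{proof}

It remains to choose $c$ so that $t$ falls where $\cR_j$ is constant. We
begin with the bottom of the spectrum, where the result is
\cite[Theorem 4.4]{KR}. A fraction with infinite denominator is read as $0$.

\begin{theorem}\label{bottom}
Assume that $E_1$ is simple. Let $0<\lambda_*<E_2-E_1$ and
\[
 \frac{M}{M+E_2-E_1-\lambda_*}<\delta<1 .
\]
Then
\[
 \cN_{W_1}(\lambda)\le\nu_V(E_1+\lambda)\le\cN_{(1-\delta)W_1}(\lambda),
 \qquad 0\le\lambda\le\lambda_* .
\]
\end{theorem}

\begin{proof}
For $E=E_1+\lambda$ and $c=1-\delta$ we have $t=E+(\delta^{-1}-1)M<E_2$. Thus
$\cR_1(t)=0$, and \eqref{master} is the upper bound. On functions
$u(x)\psi_1$, the form of $H^D_{\omega,L}-E_1$ is that of
$H^D_{\perp,L}+W_{1,\omega}$. The min-max principle gives the lower bound.
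\end{proof}

We turn to internal band edges.

\begin{theorem}\label{internal}
Let $E_-<E_j<E_+\le\E$. Assume that $M<E_j-E_-$ and that
\begin{equation}\label{gap}
 (E_-,E_+)\cap\bigl(E_k+\sigma(H_\perp)\bigr)=\emptyset
 \qquad\text{for all }k\ne j .
\end{equation}
Let $0<\lambda_*<E_+-E_j$ and
\[
 \delta_->\frac{M}{E_j-E_--M},\qquad
 \frac{M}{M+E_+-E_j-\lambda_*}<\delta_+<1 .
\]
Then, for $0\le\lambda\le\lambda_*$,
\[
 \cN_{(1+\delta_-)W_j}(\lambda)\le\nu_V(E_j+\lambda)-\nu_V(E_j)
 \le\cN_{(1-\delta_+)W_j}(\lambda).
\]
\end{theorem}

\begin{proof}
By \eqref{gap}, $\cR_j$ equals a constant $K$ on $(E_-,E_+)$. Let
$E=E_j+\lambda$. The choices $c=1+\delta_-$ and $c=1-\delta_+$ give
\[
 t=E-(1+\delta_-^{-1})M\in(E_-,E]\quad\text{and}\quad
 t=E+(\delta_+^{-1}-1)M\in[E,E_+),
\]
respectively. So Proposition~\ref{comparison} yields
\[
 \cN_{(1+\delta_-)W_j}(\lambda)\le\nu_V(E_j+\lambda)-K
 \le\cN_{(1-\delta_+)W_j}(\lambda).
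\]
At $\lambda=0$ both outer terms vanish, whence $K=\nu_V(E_j)$.
\end{proof}

\noindent\emph{Remarks}: (i) Theorem~\ref{internal} contains
\cite[Theorem 4.5]{KR}. The hypotheses there, including those stated just
before the theorem, are that $B$ is invertible, $j\ge2$, and
\[
 E_1+\Lambda_1>\E,\qquad E_{j-1}<E_j<E_{j+1},\qquad M<E_j-E_{j-1}.
\]
Then $E_k+\sigma(H_\perp)\subset\{E_k\}\cup(\E,\infty)$ for every $k$, so
\eqref{gap} holds with $E_\pm=E_{j\pm1}$. The ranges of $\delta_\pm$ are those
of \cite{KR}. The further restriction $\lambda_*<(1+\delta_-^{-1})M$ imposed
there is not needed.

(ii) It matters that \eqref{gap} is used after the limit $L\to\infty$. Let
$\mu_1(L)\le\mu_2(L)\le\cdots$ be the eigenvalues of $H^D_{\perp,L}$. In the
situation of (i), the proof in \cite{KR} asserts that $H^D_{0,L}|_{\Ran Q}$
has no spectrum in $(E_{j-1}+\mu_1(L),E_{j+1})$. This fails for arbitrarily
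large $L$. Indeed, each $\mu_i(L)$ is continuous in $L$, by scaling, and
tends to $0$ as $L\to\infty$, because $\cN_0>0$ on $(0,\infty)$. Given a large
$L_0$, choose $i$ with $\mu_i(L_0)>E_j-E_{j-1}$. Then
$E_{j-1}+\mu_i(L)=E_j$ for some $L>L_0$. Such eigenvalues belong to the
well-known edge states (see e.g.\ \cite{FLRV}). Their density is zero, so
$\cR_j$ does not register them.

\section{Applications}\label{applications}

In this section $E_j$ satisfies the hypotheses of Theorem~\ref{bottom} (with
$j=1$) or of Theorem~\ref{internal}, and
\[
 G_j(\lambda)=\nu_V(E_j+\lambda)-\nu_V(E_j).
\]
Note that $\nu_V(E_1)=0$. The constants multiplying $W_j$ can be moved to
the energy; a rescaling of this kind also appears in \cite{KKR}.

\begin{corollary}\label{transfer}
Let $W$ be scalar and admissible, with $a^{-1}W\le W_j\le aW$ for some
$a\ge1$. Then there is $C\ge1$ such that
\begin{equation}\label{rescale}
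 \cN_W(\lambda/C)\le G_j(\lambda)\le\cN_W(C\lambda),
 \qquad 0<\lambda\le\lambda_* .
\end{equation}
\end{corollary}

\begin{proof}
Given $c>0$, let $C\ge a\max\{c,c^{-1}\}$. Since $H^D_{\perp,L}\ge0$,
\[
 C^{-1}(H^D_{\perp,L}+W)\le H^D_{\perp,L}+cW_j\le C(H^D_{\perp,L}+W).
\]
Hence $\cN_W(\lambda/C)\le\cN_{cW_j}(\lambda)\le\cN_W(C\lambda)$. Insert this
in Theorem~\ref{bottom} or Theorem~\ref{internal}.
\end{proof}

For a function $G$, write
\[
 \gamma_1(G)=\lim_{\lambda\downarrow0}\frac{\ln|\ln G(\lambda)|}{\ln\lambda},
 \qquad
 \gamma_2(G)=\lim_{\lambda\downarrow0}
 \frac{\ln|\ln G(\lambda)|}{\ln|\ln\lambda|}.
\]
If $\gamma_1(\cN_W)<0$ or $\gamma_2(\cN_W)>0$, then $\cN_W(\lambda)\to0$ as
$\lambda\downarrow0$. Replacing $\lambda$ by $C^{\pm1}\lambda$ changes the
denominators by a factor $1+o(1)$. So, by \eqref{rescale}, the corresponding
limit for $G_j$ exists and has the same value.

Now let $V$ be given by \eqref{alloy}, and assume that
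$\mathbb P(\lambda_0<s)\asymp s^\kappa$ as $s\downarrow0$, for some
$\kappa>0$. Then
\[
 W_{j,\omega}(x)=\sum_{\xi\in\Z^d}\lambda_\xi(\omega)w_j(x-\xi),\qquad
 w_j(x)=\int_{\R^\ell}v(x,y)|\psi_j(y)|^2\,dy .
\]
The quantile function $q$ of $\lambda_0$ satisfies $q(u)\asymp u^{1/\kappa}$
on $(0,1)$. Since $\nu_V$ depends only on the law of the $\lambda_\xi$, we may
take $\lambda_\xi=q(U_\xi)$, with $U_\xi$ independent and uniform on $(0,1)$.
Corollary~\ref{transfer} then applies, for any $\varepsilon>0$, to
\begin{equation}\label{model}
 W(x)=\varepsilon\sum_{\xi\in\Z^d}U_\xi^{1/\kappa}\,w_j(x-\xi).
\end{equation}
It is therefore enough to know the Lifshits tails of $\cN_W$ for this $W$.
In this way we recover \cite[Theorems 5.1 and 5.3]{KR}, the first of them
with the hypotheses of Remark (i) for $j\ge2$. Below, $S$ denotes a non-empty
open subset of $\R^d$.

\subsection{Magnetic Hamiltonians}

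\begin{theorem}
Let $d=2$ and $B_{12}=b>0$.
\begin{itemize}
\item[(i)] If $w_j(x)\asymp(1+|x|)^{-\varkappa}$ with $\varkappa>2$, then
$\gamma_1(G_j)=-2/(\varkappa-2)$.
\item[(ii)] If $C^{-1}e^{-C|x|^\alpha}\le w_j(x)\le Ce^{-|x|^\alpha/C}$ with
$0<\alpha\le2$, then $\gamma_2(G_j)=1+2/\alpha$.
\item[(iii)] If $C^{-1}\one_S(x)\le w_j(x)\le Ce^{-|x|^2/C}$, then
$\gamma_2(G_j)=2$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\varepsilon$ in \eqref{model} so small that $\sup W<2b$. The coupling
constants of $W$ have support $[0,\varepsilon]$ and distribution function
$(s/\varepsilon)^\kappa$. Under these conditions, (i) and (ii) with $\cN_W$
in place of $G_j$ are proved in \cite[Theorem 2.1]{KlR}, and (iii) is proved
in \cite{Kl}.
\end{proof}

\subsection{Non-magnetic Hamiltonians}

\begin{theorem}
Let $B=0$ and $j=1$.
\begin{itemize}
\item[(i)] If $w_1(x)\asymp(1+|x|)^{-\varkappa}$ with $d<\varkappa<d+2$, then
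$\gamma_1(G_1)=-d/(\varkappa-d)$.
\item[(ii)] If $C^{-1}\one_S(x)\le w_1(x)\le C(1+|x|)^{-d-2}$, then
$\gamma_1(G_1)=-d/2$.
\end{itemize}
\end{theorem}

\begin{proof}
With $\cN_W$ in place of $G_1$, for $W$ as in \eqref{model}, these are the
results of \cite{KM83,KS}.
\end{proof}

\noindent\emph{Remark}: The surface exponents in the last theorem were first
obtained, by a direct method, in \cite{KW}.

\begin{thebibliography}{99}

\bibitem{AK} M. A. Akcoglu, U. Krengel,
\emph{Ergodic theorems for superadditive processes},
J. Reine Angew. Math. \textbf{323} (1981), 53--67.

\bibitem{DIM} S. Doi, A. Iwatsuka, T. Mine,
\emph{The uniqueness of the integrated density of states for the
Schr\"odinger operators with magnetic fields},
Math. Z. \textbf{237} (2001), 335--371.

\bibitem{EKSS} H. Englisch, W. Kirsch, M. Schr\"oder, B. Simon,
\emph{Random Hamiltonians ergodic in all but one direction},
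Comm. Math. Phys. \textbf{128} (1990), 613--625.

\bibitem{Er} L. Erd\H{o}s,
\emph{Lifschitz tail in a magnetic field: the nonclassical regime},
Probab. Theory Related Fields \textbf{112} (1998), 321--371.

\bibitem{FLRV} R. Fahs, L. Le Treust, N. Raymond, S. V\~u Ng\d{o}c,
\emph{Boundary states of the Robin magnetic Laplacian},
arXiv:2308.16817.

\bibitem{HLMW} T. Hupfer, H. Leschke, P. M\"uller, S. Warzel,
\emph{Existence and uniqueness of the integrated density of states for
Schr\"odinger operators with magnetic fields and unbounded random
potentials}, Rev. Math. Phys. \textbf{13} (2001), 1547--1581.

\bibitem{KiKl} W. Kirsch, F. Klopp,
\emph{The band-edge behavior of the density of surfacic states},
arXiv:math-ph/0407051.

\bibitem{KKR} W. Kirsch, D. Krej\v{c}i\v{r}\'ik, G. Raikov,
\emph{Lifshits tails for randomly twisted quantum waveguides},
arXiv:1705.04772.

\bibitem{KM82} W. Kirsch, F. Martinelli,
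\emph{On the density of states of Schr\"odinger operators with a random
potential}, J. Phys. A \textbf{15} (1982), 2139--2156.

\bibitem{KM83} W. Kirsch, F. Martinelli,
\emph{Large deviations and Lifshitz singularity of the integrated density of
states of random Hamiltonians}, Comm. Math. Phys. \textbf{89} (1983), 27--40.

\bibitem{KMe} W. Kirsch, B. Metzger,
\emph{The integrated density of states for random Schr\"odinger operators},
in: Spectral Theory and Mathematical Physics, Amer. Math. Soc., Providence,
RI, 2007, 649--696.

\bibitem{KR} W. Kirsch, G. Raikov,
\emph{Surface Lifshits tails for random quantum Hamiltonians},
arXiv:1602.05123v1 (2016). All references are to this version.

\bibitem{KS} W. Kirsch, B. Simon,
\emph{Lifshitz tails for periodic plus random potentials},
J. Statist. Phys. \textbf{42} (1986), 799--808.

\bibitem{KW} W. Kirsch, S. Warzel,
\emph{Anderson localization and Lifshits tails for random surface
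potentials}, J. Funct. Anal. \textbf{230} (2006), 222--250.

\bibitem{Kl} F. Klopp,
\emph{Lifshitz tails for alloy-type models in a constant magnetic field},
J. Phys. A \textbf{43} (2010), 474029.

\bibitem{KlR} F. Klopp, G. Raikov,
\emph{Lifshitz tails in constant magnetic fields},
Comm. Math. Phys. \textbf{267} (2006), 669--701.

\bibitem{PF} L. Pastur, A. Figotin,
\emph{Spectra of Random and Almost-Periodic Operators},
Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
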